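\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\iHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
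\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Additivity of the motivic Becker--Gottlieb transfer without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove additivity of the motivic Becker--Gottlieb transfer as an identity of stable maps, over an arbitrary field with its characteristic exponent inverted. Each stratum contributes its own transfer, multiplied by the class of the automorphism $-1$ of its normal bundle. This removes the rigidity hypothesis and the hypotheses on the field from the additivity theorem of Joshua and Pelaez. We then show that the extra factor may always be omitted if and only if $-1$ is a $2^r$-th power in the field for every $r$. Over any other field it is detected by a rigid spectrum. Our formula also holds for families over a general base under a condition at infinity, and we give an example showing that dualizability cannot replace this condition. We deduce fixed point and double coset formulae with no prime inverted.
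\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\medskip
1. Introduction

2. The transfer and the sign of a vector bundle

3. The transfer of a Thom space

4. Additivity of the transfer

5. When the sign may be omitted

6. A dualizable family for which additivity fails

7. Applications: fixed point and double coset formulae

\section{\bf Introduction}

Most computations with the classical Becker--Gottlieb transfer, the double coset formulae among them, are made by cutting the fiber into pieces and adding up their transfers: see \cite[Chapter IV]{LMS}. Motivic transfers were constructed by Hoyois \cite{Ho}, by Levine \cite{Le19}, and by Carlsson and Joshua (see \cite{CJ}). Let $G$ be a linear algebraic group over a field $k$, and let $X$ be a smooth $G$-scheme with smooth $G$-stable strata $i_\alpha:S_\alpha\to X$. The main theorem of Joshua and Pelaez \cite[Theorem 4.7]{JP} asserts that the transfers of the Borel constructions satisfy
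\begin{equation}\label{unsigned}
\tr_X=\sum_\alpha i_\alpha\circ\tr_{S_\alpha}.
\end{equation}
It assumes that $k$ is infinite and contains $\sqrt{-1}$, and the identity is asserted only in torsion cohomology theories with the rigidity property.

Two kinds of results were available without rigidity. Kleen \cite{Kl} proved the Mayer--Vietoris property over a general base from May's additivity of traces \cite{Ma}; this does not evaluate the contribution of a closed stratum. For the Euler characteristic over a field, a stratum of codimension $c$ is known to contribute with the factor $\la-1\ra^c$: see \cite{Le20} and \cite{JP23}.

\medskip
{\it Our aim is to find the exact form of additivity, with no rigidity and no hypothesis on the field.} The automorphism $-1$ of a vector bundle $N$ on $Z$ acts on its Thom spectrum by a unit $\eps(N)$ in the stable cohomotopy of $Z$. With $N_\alpha$ the normal bundle of $S_\alpha$, Theorem~\ref{main} states that
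\begin{equation}\label{signed}
\tr_X=\sum_\alpha i_\alpha\circ\eps(N_\alpha)\circ\tr_{S_\alpha}
\end{equation}
in the motivic stable homotopy category. In positive characteristic we still invert the characteristic, as in \cite{JP}, because the transfer of an arbitrary smooth scheme is not known to exist otherwise. For strata satisfying a condition at infinity, which we call admissibility, \eqref{signed} holds over any noetherian base of finite dimension, with no group and with no prime inverted.

Two further theorems show that this is sharp.
\begin{enumerate}[\rm(i)]
\item The unsigned formula \eqref{unsigned} holds in general if and only if $-1$ is a $2^r$-th power in $k$ for all $r$ (Theorem~\ref{sharp}). Over every other field it fails for a rigid spectrum, even after inserting the factors $\la-1\ra^c$. In particular, at the prime $2$ the hypothesis $\sqrt{-1}\in k$ in \cite[Theorem 4.7(iii), (iv)]{JP} has to be strengthened.
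\item For families it is not enough that all the transfers in \eqref{signed} be defined. Theorem~\ref{example} gives a counterexample over $\PP^1_\CC\times\Gm$.
\end{enumerate}

The paper is arranged as follows. Section 2 contains the definitions. In section 3 we compute the transfer of a Thom space. In place of henselizations we use the method of the Lefschetz--Verdier formula \cite[Expos\'e III]{SGA5}, as developed by Jin and Yang \cite{JY} and by Lu and Zheng \cite{LZ}. The main theorem is proved in section 4. Sections 5 and 6 contain the two sharpness results, and section 7 the applications.

\medskip
Throughout, $B$ is a noetherian scheme of finite dimension. Schemes and algebraic spaces over $B$ or over a field are separated and of finite type, and linear algebraic groups are smooth. We use the six operations on the stable $\infty$-categories $\SH(-)$ as in \cite{CD}. Algebraic spaces appear only because a Borel construction need not be a scheme; the operations extend to them by Nisnevich descent \cite{KR24}. Sections 2 and 3 and Theorem~\ref{main}(i) apply equally after inverting any set of primes.

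\section{\bf The transfer and the sign of a vector bundle}

For a smooth morphism $p:Z\to B$, put $Z_+=p_\#\one_Z\in\SH(B)$, and let $u_Z:\one_Z\to p^*Z_+$ be the unit of adjunction. Write $\pi^0(Z)=\mathrm{End}(\one_Z)$. An element $a\in\pi^0(Z)$ induces an endomorphism of $Z_+$, again denoted $a$. For a map $h:Y\to Z$ of smooth $B$-spaces we have $a\circ h=h\circ h^*a$.

\begin{definition}(Transfers)
Let $A\in\SH(B)$ be dualizable. The trace of a map $\delta:A\to A\otimes C$ is
\[
\Tr(\delta):\one\to A\otimes A^\vee\simeq A^\vee\otimes A\xrightarrow{\id\otimes\delta}A^\vee\otimes A\otimes C\to C,
\]
and $\chi(A)=\Tr(\id_A)$. For $\cE\in\SH(Z)$ let
\[
\delta_\cE=p_\#(\cE\otimes u_Z):p_\#\cE\to p_\#(\cE\otimes p^*Z_+)\simeq p_\#\cE\otimes Z_+.
\]
If $p_\#\cE$ is dualizable, we put $\tr_Z(\cE)=\Tr(\delta_\cE):\one_B\to Z_+$. The \emph{transfer} of $Z$ is $\tr_Z=\tr_Z(\one_Z)$.
\end{definition}

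The map $\delta_{\one}$ is the diagonal of $Z_+$, so $\tr_Z$ is the fiberwise transfer of \cite{Le19}. Its composite with $Z_+\to\one_B$ is $\chi(Z):=\chi(Z_+)\in\pi^0(B)$. If $b:B\to\mathrm{Spec}\,k$ is smooth, then $b_\#$ turns it into the usual map $\Sigma^\infty B_+\to\Sigma^\infty Z_+$ in $\SH(k)$. An identity between transfers in $\SH(B)$ therefore holds in every motivic cohomology theory. It also passes to completions and \'etale realizations, since these are exact and symmetric monoidal.

\begin{definition}(The sign)
Let $N$ be a vector bundle on $Z$. Its Thom spectrum $\Th(N)\in\SH(Z)$ is invertible. Hence multiplication by a unit $u\in\mathcal O(Z)^\times$ on $N$ acts on $\Th(N)$ by a scalar $\la u\ra_N\in\pi^0(Z)^\times$. We write $\la u\ra=\la u\ra_{\mathcal O}$, and call $\eps(N)=\la-1\ra_N$ the \emph{sign} of $N$.
\end{definition}

\begin{lemma}\label{sign}
\begin{enumerate}[\rm(i)]
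\item $\eps(N)=\chi(\Th(N))$. The sign has square $1$, commutes with pull-back, and is multiplicative in short exact sequences.
\item If $N$ has rank $c$, then $\la u\ra_N\la u\ra^{-c}-1$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an invertible object $\cL$, the symmetry of $\cL\otimes\cL$ is multiplication by $\chi(\cL)$: see \cite[section 4]{Du}. For $\cL=\Th(N)$ this symmetry is induced by the automorphism
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}=
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}-1&0\\0&1\end{pmatrix}
\]
of $N\oplus N$. The first three factors are $\A^1$-homotopic to the identity, which gives the equality. Multiplicativity follows from that of $\Th$ and $\chi$. The other assertions are immediate.

(ii) The element vanishes wherever $N$ is trivial, hence on each member of a finite stratification of $Z$. Let $i$ and $j$ be complementary closed and open immersions. If $x\in\pi^0(Z)$ satisfies $i^*x^a=0$ and $j^*x^b=0$, the cofiber sequence $j_!\one\to\one\to i_*\one$ gives $x^{a+b}=0$. Now use induction on the number of strata.
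\end{proof}

\section{\bf The transfer of a Thom space}

We begin with the formal part of additivity. Already here the contribution of a closed subspace factors through that subspace, with no appeal to rigidity.

\begin{proposition}\label{localization}
Let $f:X\to B$ and $p:Z\to B$ be smooth. Let $i:Z\to X$ be a closed immersion with normal bundle $N$ and open complement $j:U\to X$. If $U_+$ and $p_\#\Th(N)$ are dualizable, then so is $X_+$, and
\[
\tr_X=j\circ\tr_U+i\circ\tr_Z(\Th(N)).
\]
\end{proposition}

\begin{proof}
Homotopy purity is an equivalence $f_\#i_*\simeq p_\#(\Th(N)\otimes-)$ of $\SH(B)$-linear functors $\SH(Z)\to\SH(B)$. Thus $f_\#$ carries $j_\#\one\to\one\to i_*\one$ to a cofiber sequence of dualizable objects. Since $\delta$ is a natural transformation of exact functors, additivity of traces (\cite[Theorem 1.9]{Ma}, \cite{GPS}) gives
\[
\tr_X=\tr_X(j_\#\one)+\tr_X(i_*\one).
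\]
By the projection formula, $i_*\one\otimes u_X=i_*(i^*u_X)$. Moreover $i^*u_X=p^*(i)\circ u_Z$, because both sides are adjoint to $i:Z_+\to X_+$. Purity therefore identifies $\delta_{i_*\one}$ with $(\id\otimes i)\circ\delta_{\Th(N)}$, and so $\tr_X(i_*\one)=i\circ\tr_Z(\Th(N))$. The same argument, with $f_\#j_\#=(fj)_\#$ in place of purity, gives $\tr_X(j_\#\one)=j\circ\tr_U$.
\end{proof}

It remains to compare $\tr_Z(\Th(N))$ with $\tr_Z$. Let $q:P\to B$ be a proper morphism of schemes. Put $\omega_P=q^!\one$ and $DF=\iHom(F,\omega_P)$. For $A,F\in\SH(P)$ there is a K\"unneth map
\[
\kappa_{A,F}:A\boxtimes DF\to\iHom(\pr_2^*F,\pr_1^!A)\qquad\text{in }\SH(P\times_BP),
\]
adjoint to $A\boxtimes(DF\otimes F)\to A\boxtimes\omega_P\to\pr_1^!A$. Following the point of view of \cite{LZ}, we call $F$ \emph{locally acyclic} if $\kappa_{F,F}$ is invertible.

\begin{definition}(Admissibility)\label{admissible}
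Let $p:Z\to B$ be smooth and let $N$ be a vector bundle on $Z$. The pair $(Z,N)$ is \emph{admissible} if there are a proper $B$-scheme $P$ and a $B$-morphism $g:Z\to P$ such that
\begin{enumerate}[\rm(i)]
\item $g_!p^!\one$ is locally acyclic, and
\item $\Th(N)\simeq g^*\cL$ for some invertible $\cL\in\SH(P)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thom}
If $(Z,N)$ is admissible, then $Z_+$ and $p_\#\Th(N)$ are dualizable, and
\[
\tr_Z(\Th(N))=\eps(N)\circ\tr_Z.
\]
\end{theorem}

\begin{proof}
The functor $\Phi(\cE)=g_!(\cE\otimes p^!\one)$ from $\SH(Z)$ to $\SH(P)$ is $\SH(P)$-linear. Since $p$ is smooth and $q$ is proper, $q_*\Phi\simeq p_\#$ as $\SH(B)$-linear functors. Put
\[
F=\Phi(\one),\qquad\theta=\Phi(u_Z):F\to F\otimes q^*Z_+.
\]
Then $q_*\theta=\delta_\one$ and $q_*(\cL\otimes\theta)=\delta_{\Th(N)}$. By Lemma~\ref{sign}(i) we have $g^*\chi(\cL)=\eps(N)$, so that $\chi(\cL)\cdot\theta=\Phi(u_Z\circ\eps(N))$. Naturality of the unit $u_Z$ then gives
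\[
q_*(\chi(\cL)\cdot\theta)=(\id\otimes\eps(N))\circ\delta_\one,
\]
whose trace is $\eps(N)\circ\tr_Z$. The theorem now follows from the next lemma.
\end{proof}

\begin{lemma}\label{verdier}
Let $q:P\to B$ be proper, let $F\in\SH(P)$ be locally acyclic, and let $\cL\in\SH(P)$ be invertible. Then $q_*F$ and $q_*(\cL\otimes F)$ are dualizable. For every $C\in\SH(B)$ and every $\theta:F\to F\otimes q^*C$,
\[
\Tr\big(q_*(\cL\otimes\theta)\big)=\Tr\big(q_*(\chi(\cL)\cdot\theta)\big).
\]
\end{lemma}

\begin{proof}
First we express the trace by a local term on $P$. Let $\varpi:P\times_BP\to B$ be the projection and $\Delta$ the diagonal, and put $H=\iHom(\pr_2^*F,\pr_1^!F)$. Adjunction, proper base change and the projection formula give
\[
\varpi_*(F\boxtimes DF)=q_*F\otimes\iHom(q_*F,\one),\qquad
\varpi_*H=\iHom(q_*F,q_*F),\qquad
\Delta^!H=\iHom(F,F).
\]
Under these identifications $\varpi_*\kappa_{F,F}$ is the canonical map. It is invertible, so $q_*F$ is dualizable. Furthermore, $\varpi_*$ of the counit $\Delta_*\Delta^!H\to H$ sends an endomorphism of $F$ to the induced endomorphism of $q_*F$.

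The identity of $F$ defines a map $\Delta_*\one\to H$. Composing with $\kappa_{F,F}^{-1}$ we obtain $c_F:\Delta_*\one\to F\boxtimes DF$. By the preceding paragraph, the co-evaluation of $q_*F$ is
\[
\one\to q_*\one=\varpi_*\Delta_*\one\xrightarrow{\varpi_*c_F}\varpi_*(F\boxtimes DF).
\]
The evaluation, preceded by the symmetry, is
\[
\varpi_*(F\boxtimes DF)\to q_*(F\otimes DF)\to q_*\omega_P\to\one,
\]
where the first arrow comes from the natural transformation $\id\to\Delta_*\Delta^*$. Put $\gamma_F=\Delta^*c_F$ and
\[
\mathrm{lt}(\theta):\one_P\xrightarrow{\gamma_F}F\otimes DF\xrightarrow{\theta\otimes\id}F\otimes q^*C\otimes DF\to\omega_P\otimes q^*C.
\]
Naturality of $\id\to\Delta_*\Delta^*$, applied to $c_F$ and to $\theta\boxtimes\id$, shows that $\Tr(q_*\theta)$ is the composite
\begin{equation}\label{localterm}
\one\to q_*\one\xrightarrow{q_*\mathrm{lt}(\theta)}q_*\omega_P\otimes C\to C.
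\end{equation}

Next we tensor with $\cL$. Invertible objects pass through $\iHom$, $\pr_1^!$ and $\Delta^!$. Hence $D(\cL\otimes F)=\cL^\vee\otimes DF$, and the K\"unneth map of $\cL\otimes F$ is $(\cL\boxtimes\cL^\vee)\otimes\kappa_{F,F}$. So $\cL\otimes F$ is locally acyclic, and the above applies to it. Under the identification
\[
\iHom(\cL\otimes F,\cL\otimes F)=\cL\otimes\cL^\vee\otimes\iHom(F,F),
\]
the identity corresponds to $\mathrm{coev}_\cL\otimes\id_F$. It follows that $\gamma_{\cL\otimes F}=\mathrm{coev}_\cL\otimes\gamma_F$. Likewise, the pairing of $\cL\otimes F$ with $D(\cL\otimes F)$ is the tensor product of the pairings for $\cL$ and for $F$. Therefore
\[
\mathrm{lt}(\cL\otimes\theta)=\chi(\cL)\cdot\mathrm{lt}(\theta)=\mathrm{lt}(\chi(\cL)\cdot\theta),
\]
and \eqref{localterm} completes the proof.
\end{proof}

The following criteria for admissibility require no prime to be inverted.

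\begin{proposition}\label{criteria}
Let $P$ be a smooth proper $B$-scheme. Then $(Z,N)$ is admissible in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $Z$ is the complement in $P$ of a relative strict normal crossings divisor, possibly empty, and $N$ extends to $P$.
\item $B$ is regular, $N$ is arbitrary, and there is a smooth morphism of schemes $g:Z\to P$ with a section $s$ such that $sg$ is $\A^1$-homotopic over $P$ to the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
The objects $F$ such that $\kappa_{A,F}$ is invertible for all $A$ form a thick subcategory of $\SH(P)$, stable under tensoring with invertible objects. It contains $h_*\one$ for each closed immersion $h:Y\to P$ with $Y$ smooth over $B$. Indeed, $\kappa_{A,h_*\one}$ is the image under $(\id\times h)_*$ of the purity isomorphism $A\boxtimes\omega_Y\simeq\pr_1^!A$ on $P\times_BY$.

In case (i) let $g$ be the inclusion. Then $g_!p^!\one=\omega_P\otimes g_!\one$. The object $g_!\one$ is built from the objects $h_*\one$ for $Y=P$ and for the intersections $Y$ of components of the divisor. In case (ii), $g_!p^!\one=g_\#g^*\omega_P\simeq\omega_P$. Also $[N]=[g^*s^*N]$ in $K_0(Z)$ by homotopy invariance, so $\Th(N)\simeq g^*\Th(s^*N)$.
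\end{proof}

\section{\bf Additivity of the transfer}

For a $G$-torsor $E\to B$ and a $G$-scheme $X$, we write $X_E=E\times_GX$, and similarly for equivariant maps and bundles. As in \cite{JP}, the subscript $E$ is dropped in formulae for transfers. A $G$-scheme is \emph{$G$-quasi-projective} if it has an equivariant immersion into the projective space of a representation.

\begin{theorem}[Additivity for the transfer]\label{main}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $X$ be smooth over $B$, with open subspaces $\emptyset=U_0\subset\dots\subset U_n=X$. For $1\le\alpha\le n$ let $S_\alpha$ be a closed subspace of $U_\alpha$, smooth over $B$, with complement $U_{\alpha-1}$ and normal bundle $N_\alpha$. Assume that each $(S_\alpha,N_\alpha)$ is admissible. Then $X_+$ and the $S_{\alpha+}$ are dualizable, and
\[
\tr_X=\sum_\alpha i_\alpha\circ\eps(N_\alpha)\circ\tr_{S_\alpha}\qquad\text{in }\SH(B).
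\]
\item Let $k$ be any field and $e$ its characteristic exponent. Let $G$ be any linear algebraic group over $k$, and $E\to B$ a $G$-torsor over a smooth $k$-scheme. Let $X$ be a smooth $G$-scheme which is the disjoint union of finitely many smooth, locally closed, $G$-stable subschemes $S_\alpha$, with normal bundles $N_\alpha$. Then the Borel constructions of $X$ and of the $S_\alpha$ are dualizable in $\SH(B)[1/e]$, and
\[
\tr_X=\sum_\alpha i_\alpha\circ\eps(N_\alpha)\circ\tr_{S_\alpha}\qquad\text{in }\SH(B)[1/e].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows by induction on $\alpha$, applying Proposition~\ref{localization} and Theorem~\ref{thom} to $S_\alpha\subset U_\alpha$.

Next we consider (ii). Base change to the perfect closure of $k$ is an equivalence on $\SH(B)[1/e]$, by \cite[Theorem 2.1.1]{EK}. So we may assume that $k$ is perfect.

We refine the partition. Let $Y$ be a nonempty reduced closed $G$-stable subscheme of $X$. Some $S_\alpha$ contains a generic point of $Y$. The interior of $S_\alpha\cap Y$ in $Y$ is then nonempty and $G$-stable. By Lemma~\ref{sumihiro} below, it contains a nonempty smooth $G$-stable open subscheme which is $G$-quasi-projective. Starting with $Y=X$, we remove such an open subscheme and repeat. We obtain a finite filtration of $X$ whose strata $Z_\beta$ are smooth and $G$-quasi-projective, each lying in a single $S_\alpha$. It induces a filtration of each $S_\alpha$.

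By Lemma~\ref{borel} below, (i) applies with $e$ inverted to the Borel constructions of all these filtrations. This proves dualizability, and gives
\[
\tr_X=\sum_\beta i_\beta\circ\eps(N_{Z_\beta/X})\circ\tr_{Z_\beta},\qquad
\tr_{S_\alpha}=\sum_{Z_\beta\subset S_\alpha}i_{\beta\alpha}\circ\eps(N_{Z_\beta/S_\alpha})\circ\tr_{Z_\beta},
\]
where $i_\beta:Z_\beta\to X$ and $i_{\beta\alpha}:Z_\beta\to S_\alpha$ are the inclusions. The exact sequence of normal bundles yields $\eps(N_{Z_\beta/X})=i_{\beta\alpha}^*\eps(N_\alpha)\cdot\eps(N_{Z_\beta/S_\alpha})$. Composing the second formula with $i_\alpha\circ\eps(N_\alpha)$ and summing over $\alpha$ therefore gives the right side of the first. This proves (ii), subject to the two lemmas.
\end{proof}

\begin{lemma}\label{sumihiro}
If $k$ is perfect, every nonempty reduced $G$-scheme $Y$ contains a nonempty smooth $G$-stable open subscheme which is $G$-quasi-projective.
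\end{lemma}

\begin{proof}
We may replace $Y$ by its smooth locus. By Sumihiro's theorem \cite[Theorem 1 and Lemma 8]{Su}, over some finite Galois extension $k'$ there is a dense $G^0$-stable open subscheme of $Y_{k'}$ carrying an ample $G^0$-linearized line bundle $L$. Enlarge $k'$ so that every geometric component of $G$ has a $k'$-point. Intersect the finitely many translates of this open subscheme under $G(k')\rtimes\mathrm{Gal}(k'/k)$. The intersection descends to a dense $G$-stable open subscheme $Y'$ of $Y$. The norm of $G\times_{G^0}L$ along the finite \'etale $G$-map $G\times_{G^0}Y'_{k'}\to Y'$ is ample and $G$-linearized. Hence $Y'$ is $G$-quasi-projective.
\end{proof}

\begin{lemma}\label{borel}
Let $k$ be perfect, let $Z$ be a smooth $G$-quasi-projective scheme, and let $N$ be a $G$-equivariant vector bundle on $Z$. For every $G$-torsor $E\to B$ with $B$ smooth over $k$, the pair $(Z_E,N_E)$ is admissible after inverting $e$.
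\end{lemma}

\begin{proof}
Embed $Z$ equivariantly in $\PP(W)$. For large $m$ the bundle $N(m)$ is generated by a finite dimensional $G$-module $V$ of global sections. Let $\mathrm{Gr}(V)$ be the Grassmannian of quotients of $V$, of all ranks, with universal quotient $Q$. We obtain a $G$-map
\[
g:Z\to P=\PP(W)\times\mathrm{Gr}(V),\qquad N=g^*(\mathcal O(-m)\boxtimes Q).
\]
The scheme $P_E$ is smooth and proper over $B$, and $g_E$ satisfies Definition~\ref{admissible}(ii). We must show that $\kappa_{F,F}$ is invertible for $F=(g_E)_!p^!\one$.

The object $F$ is constructible. So the formation of $\kappa_{F,F}$ commutes with essentially smooth base change, and its invertibility may be tested over the henselizations $B^h=\mathrm{Spec}\,\mathcal O^h_{B,b}$: see \cite[sections 4.2 and 4.3]{CD}. Choose a separating transcendence basis of $k(b)/k$ and lift it to $\mathcal O_{B,b}$. By Hensel's lemma this determines an essentially smooth retraction $B^h\to\mathrm{Spec}\,k(b)$. Since $G$ is smooth, Hensel's lemma also shows that $E|_{B^h}$ is isomorphic to the pull-back of its closed fiber along this retraction.

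We are thus reduced to the case where $B$ is the spectrum of a field, which by \cite{EK} we may take to be perfect. Over such a field, with $e$ inverted, external products of constructible objects commute with $\iHom$ and with exceptional inverse images \cite[Theorem 1.2.2]{JY}. Hence $\kappa_{F,F}$ is the composite of isomorphisms
\[
\iHom(\one,F)\boxtimes\iHom(F,\omega_{P_E})\simeq\iHom(\one\boxtimes F,F\boxtimes\omega_{P_E})\simeq\iHom(\pr_2^*F,\pr_1^!F).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{main}(ii) applies to each finite approximation of the classifying space $BG$. To obtain it on $BG$ itself, with no $\lim^1$ ambiguity, one takes for $B$ the classifying stack and for $\SH$ its lisse extension \cite{KR24,KR}. The proof is unchanged: only representable morphisms occur, the operations commute with smooth base change, and isomorphisms are detected on schemes smooth over the stack, where Lemma~\ref{borel} applies.
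\end{remark}

\section{\bf When the sign may be omitted}

We first treat the coefficient theories in which the sign simplifies.

\begin{proposition}\label{coefficients}
Let $R\in\SH(k)[1/e]$ be a commutative ring spectrum and $M$ an $R$-module. In the situation of Theorem~\ref{main}{\rm(ii)}, let $c_\alpha$ be the codimension of $S_\alpha$.
\begin{enumerate}[\rm(i)]
\item If $2$ is invertible in $R$, or if $R$ is $\SL$-oriented, then in $M$-cohomology
\begin{equation}\label{constant}
\tr_X=\sum_\alpha i_\alpha\circ\la-1\ra^{c_\alpha}\circ\tr_{S_\alpha}.
\end{equation}
\item If $R$ is oriented, or if $2$ is invertible in $R$ and $-1$ is a sum of squares in $k$, then \eqref{unsigned} holds in $M$-cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be a bundle of rank $c$ on $Z$, and let $w$ be the image of $\eps(N)\la-1\ra^c$ in $R^{0,0}(Z)$. If $2$ is invertible, then $(1-w)/2$ is both idempotent and nilpotent by Lemma~\ref{sign}, so $w=1$. The automorphism $(-1,1,(-1)^c)$ of $N\oplus(\det N)^{-1}\oplus\mathcal O$ has determinant $1$. If $R$ is $\SL$-oriented it therefore fixes the Thom class, and again $w=1$. This proves (i).

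If $R$ is oriented, every automorphism of $N$ fixes its Thom class, so $\eps(N)$ maps to $1$. If $-1$ is a sum of squares, then $\la-1\ra-1$ is $2$-primary torsion in $\mathrm{GW}(k)$. This proves (ii).
\end{proof}

As in \cite[Definition 4.1]{JP}, a spectrum $M$ is called \emph{rigid} if its homotopy presheaves are $\ell$-primary torsion for a prime $\ell\ne\mathrm{char}(k)$, and $M(\mathcal O^h_{Y,y})\to M(k(y))$ is an equivalence for each point $y$ of a smooth $k$-scheme $Y$.

\begin{theorem}\label{sharp}
The following conditions on a field $k$ are equivalent. In {\rm(iii)--(v)} the formula is required for all data as in Theorem~\ref{main}{\rm(ii)}.
\begin{enumerate}[\rm(i)]
\item $-1$ is a $2^r$-th power in $k$ for every $r$.
\item $\eps(N)=1$ for every vector bundle $N$ on a smooth algebraic space over $k$.
\item Formula \eqref{unsigned} holds in $\SH(B)[1/e]$.
\item Formula \eqref{unsigned} holds in $M$-cohomology for every rigid $M$.
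\item Formula \eqref{constant} holds in $M$-cohomology for every rigid $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $N$ have rank $c$ on $Z$. Let $t$ be the coordinate on $\Gm$, and put $w=\la t\ra_N\la t\ra^{-c}\in\pi^0(Z\times\Gm)$. Since $-1$ is a square, the rational sphere spectrum represents rational motivic cohomology, by Morel's theorem \cite[section 16.2]{CD}. Hence $\pi^0(Z\times\Gm)\otimes\QQ$ is the ring of locally constant functions, which is reduced. The nilpotent element $w-1$ is therefore torsion, and its positive powers span a finite group. This group contains $w^j-1$ for all $j\ge1$, so $w^m=1$ for some $m\ge1$.

Write $m=2^rm'$ with $m'$ odd, and choose $u\in k$ with $u^{2^r}=-1$. Then $u^m=-1$. Restricting $w^m=1$ to $t=u$ gives $\eps(N)=\la-1\ra^c=1$. This proves (ii). By Theorem~\ref{main}, (ii) implies (iii) and (v), and clearly (iii) implies (iv).

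Now suppose that (i) fails. Take $B$, $L$, $M$ and $\iota$ as in Proposition~\ref{detect} below. Let $G=\Gm$ act on $X=\A^1=\Gm\sqcup\{0\}$, and choose $E$ with $X_E=L$. Evaluate \eqref{signed} on the pull-back of $\iota$ to $X_E$. Comparison with \eqref{unsigned} would give $\eps(L)\iota=\iota$ in $M^{0,0}(B)$, and comparison with \eqref{constant} would give $\eps(L)\iota=\la-1\ra\iota$. The proposition excludes both, so (iv) and (v) fail.
\end{proof}

We detect the sign with an $e$-invariant in the manner of Adams \cite{Ad}. Let $K=\mathrm{KGL}_{(2)}$, and let $\psi:K\to K$ be the stable Adams operation $\psi^3$: see \cite[section 5.3]{Ri} and \cite[section 3.3]{BH}. It is a ring map, it induces the usual operation on $K^{0,0}$, and it multiplies the Bott class $\beta$ by $3$. Define $J$ by the cofiber sequence
\[
J\to K\xrightarrow{\psi-1}K\xrightarrow{\ \partial\ }\Sigma J,
\]
and choose a lift $\iota:\one\to J$ of the unit of $K$.

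\begin{proposition}\label{detect}
Suppose that $-1$ is not a $2^r$-th power in $k$. Put
\[
m=2^{\max(r,3)},\qquad B=\PP^{rm-1}_k,\qquad L=\mathcal O(1),\qquad M=J/2^r.
\]
Then $M$ is rigid, and the class $\eps(L)\iota\in M^{0,0}(B)$ is not pulled back from $k$.
\end{proposition}

\begin{proof}
The hypothesis forces $\mathrm{char}(k)\ne2$. So $K/2^r$ is rigid by Gabber's theorem \cite[Theorem 1]{Ga}, and hence so is $M$. With $z=[L^\vee]$ we have
\[
K^{0,0}(B)=\Lambda:=\ZZ_{(2)}[z]/(z-1)^{rm},\qquad K^{-1,0}(B)=k^\times\otimes\Lambda.
\]
For $u\in k^\times$ and $f\in\Lambda$, the class $\{u\}f$ is, up to sign, the restriction to the point $u$ of $\beta f\in K^{0,0}(\Sigma\Gm\wedge B_+)$. Here $\Gm$ is pointed at $1$. Consequently
\begin{equation}\label{adams}
\psi(\{u\}f(z))=\{u\}\cdot3f(z^3).
\end{equation}
The element $\rho(z)=1+z+z^2$ is a unit of $\Lambda$. Put $g=z\rho'(z)/\rho(z)=(z+2z^2)/(1+z+z^2)$.

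\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{einvariant}
(\eps(L)-1)\iota=\partial(\{-1\}g)\qquad\text{in }J^{0,0}(B).
\end{equation}
Let $H=\mathcal O(1)$ on $\PP^1$, with transition function $t$ on $\Gm$. Let $\pr:B\times\PP^1\to B$ be the projection, and put
\[
C=\Th(L)^{-1}\otimes\pr_\#\Th(L\boxtimes H)\in\SH(B).
\]
The standard cover of $\PP^1$ presents $C$ as the homotopy pushout of the two maps $(\Gm)_+\to\one_B$ given by $1$ and $\la t\ra_L$. They agree at $t=1$, so there is a cofiber sequence
\[
\Gm\xrightarrow{\ x\ }\one_B\to C\to\Sigma\Gm,\qquad x=\la t\ra_L-1.
\]
Since $K$ is oriented, $x$ is zero in $K$-cohomology. Thus $[\Sigma\Gm,K]\to[C,K]$ is injective, maps being taken in $\SH(B)$.

The Koszul Thom class of a line bundle $L'$ is multiplied by $\rho([L'^\vee])$ under $\psi$. The quotient of the Thom classes of $L\boxtimes H$ and $L$ is a map $\tau:C\to K$ extending the unit. With $h=[H^\vee]$ we have $(h-1)^2=0$, and so
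\[
(\psi-1)\tau=\Big(\frac{\rho(zh)}{\rho(z)}-1\Big)\tau=g\,(h-1)\,\tau.
\]
As $1-h$ is the class of a point of $\PP^1$, this is the image of $\pm g\beta\in[\Sigma\Gm,K]$.

Complete the pair $(\iota,\tau)$ to a map from the cofiber sequence $\one_B\to C\to\Sigma\Gm$ to the cofiber sequence $J\to K\to K$. By the injectivity above, its third component is $\pm g\beta$. Therefore $\iota\circ x=\pm\partial(g\beta)$. Restricting to $t=-1$ gives \eqref{einvariant}; the sign is irrelevant because $2\{-1\}=0$.

\smallskip
\emph{Step 2. We construct an additive map $\lambda:\Lambda\to\ZZ/2^r$ such that}
\begin{equation}\label{functional}
\lambda(3f(z^3))=\lambda(f(z)),\qquad\lambda(1)=0,\qquad\lambda(g)\text{ is odd}.
\end{equation}
In the ring $(\ZZ/2^r)[z]/(z^m-1)$ the element $(z-1)^m$ is divisible by $2$. So $(z-1)^{rm}=0$ there, and this ring is a quotient of $\Lambda$. Define $\lambda$ on its basis $z^j$, $j\in\ZZ/m$, by
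\[
\lambda(z^j)=\begin{cases}j^{-1}&\text{if }j\equiv1\text{ or }3\pmod8,\\0&\text{otherwise.}\end{cases}
\]
Multiplication by $3$ preserves the subset $\{1,3\}$ of $\ZZ/8$ and its complement. This gives the first property, and the second is clear. Modulo $2$, the map $\lambda$ factors through $\mathbb F_2[z]/(z^8-1)$, where it is the sum of the coefficients of $z$ and $z^3$. In that ring
\[
(1+z+z^2)(1+z^2+z^3+z^5+z^6)=z.
\]
Thus $g$ reduces to $1+z^2+z^3+z^5+z^6$, and $\lambda(g)$ is odd.

\smallskip
\emph{Step 3.} Suppose that $\eps(L)\iota\in M^{0,0}(B)$ is pulled back from $k$. It then equals the pull-back of its restriction to a rational point, where $z=1$ and $g=1$. By \eqref{einvariant}, $\partial(\{-1\}(g-1))=0$ in $M^{0,0}(B)$. Since $\Lambda$ is torsion free,
\[
(K/2^r)^{-1,0}(B)=(k^\times/k^{\times2^r})\otimes\Lambda,
\]
and $\{-1\}(g-1)$ lies in the image of $\psi-1$ on this group. By \eqref{adams} and \eqref{functional}, the map $\id\otimes\lambda$ kills that image and sends $\{-1\}(g-1)$ to the class of $-1$ in $k^\times/k^{\times2^r}$. This class is nonzero by hypothesis, a contradiction.
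\end{proof}

\begin{remark}
For $k=\QQ(\sqrt{-1})$ one may take $r=2$ and $B=\PP^{15}$. The hypotheses of \cite[Theorem 4.7(iii), (iv)]{JP} are then satisfied, but \eqref{unsigned} fails. The argument given there trivializes the normal bundle on a cover, and $\eps(L)$ is indeed equal to $1$ locally. The oriented theories and the odd primary theories in \cite[Proposition 5.1(i)--(iv)]{JP} are not affected, by Proposition~\ref{coefficients}(ii).
\end{remark}

\section{\bf A dualizable family for which additivity fails}

Formula \eqref{signed} makes sense as soon as $X$ and its strata are dualizable over $B$. We show that it is false in that generality, so that some condition such as admissibility is needed in Theorem~\ref{main}(i).

\begin{theorem}\label{example}
Let $B=\PP^1_\CC\times\Gm$. There are a smooth $B$-scheme $Z$ and a line bundle $X\to Z$, with $U$ the complement of the zero section, such that $X_+$, $Z_+$ and $U_+$ are dualizable in $\SH(B)$ but
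\[
\tr_X\ne j\circ\tr_U+i\circ\eps(N_{Z/X})\circ\tr_Z.
\]
\end{theorem}

\begin{proof}
For any such line bundle, $\chi(X)=\chi(Z)$ by homotopy invariance, and $\eps(N_{Z/X})=1$ by Theorem~\ref{sharp}. Equality would therefore force $\chi(U)=0$. So it suffices to construct a $\Gm$-torsor $U\to Z$ with $U_+$ and $Z_+$ dualizable and $\chi(U)\ne0$.

\smallskip
\emph{Step 1. The construction.} Let $a,b$ be the coordinates on $B$. Put $B_0=\{a\ne\infty\}$, $B_\infty=\{a\ne0\}$ and $B'=B_0\cap B_\infty=\Gm^2$. For a unit $u$, let $c_u$ denote conjugation by $\mathrm{diag}(u,1)$. Define a self-map of the scheme $\GL_2$ over $B'$ by
\[
\phi(x)=x\cdot c_a(x)^{-1}\cdot c_{ab}(x)\cdot c_b(x)^{-1}\cdot x.
\]
Let $T\cong\Gm$ be the diagonal torus of $\SL_2$. Then
\[
\phi(1)=1,\qquad\det\phi(x)=\det x,\qquad\phi(xt)=\phi(x)t\quad(t\in T),
\]
and $\phi$ is the identity at $a=b=1$. Let $\mathrm M_2$ be the affine space of $2\times2$ matrices, and put
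\begin{align*}
V_\infty&=\{(a,b,y,x)\in B_\infty\times\SL_2\times\mathrm M_2\},\\
V_0&=\{(a,b,x,v)\in B_0\times\GL_2\times\mathrm M_2:\det x=\det(1+av)\}.
\end{align*}
Both are smooth over $B$, since $\det:\GL_2\to\Gm$ is smooth. Over $B'$, the formula
\[
y=(1+av)^{-1}\phi(x)
\]
identifies $V_0$ with the open subscheme $\{\det x\ne0\}$ of $V_\infty$. Its inverse is $v=a^{-1}(\phi(x)y^{-1}-1)$. Let $U$ be obtained by gluing $V_0$ and $V_\infty$ in this way. It is separated, because $V_0\cap V_\infty$ is the graph of a morphism in $V_0\times_BV_\infty$.

Let $T$ act by right multiplication on $x$ and $y$, and trivially on $v$. The gluing is equivariant, and each chart has an affine equivariant map to $\SL_2$ or $\GL_2$. Hence $U$ is a $T$-torsor over a smooth $B$-scheme $Z$, which is separated for the same reason.

\smallskip
\emph{Step 2. Dualizability.} The pointed schemes $\SL_2\simeq S^{3,2}$ and $\SL_2/T\simeq\PP^1$ are motivic spheres. On each, $\phi$ has a stable degree in $\pi^0(B')$. Its image in $H^{0,0}(B',\ZZ)=\ZZ$ is $1$, as one sees at $a=b=1$. So at a point with residue field $F$ the degree is an element of rank $1$ in $\mathrm{GW}(F)$. Such an element is a unit, since $F$ is not formally real. Isomorphisms in $\SH(B')$ are detected at points, so $\phi$ is a stable equivalence on both $\SL_2$ and $\SL_2/T$.

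Over $B_\infty$ we have $U=V_\infty$, and $y$ makes $U$ and $Z$ vector bundles over $B_\infty\times\SL_2$ and $B_\infty\times\SL_2/T$. Over $B_0$ consider the equivariant map
\[
s:B_0\times\SL_2\to V_0\subset U,\qquad x\mapsto(x,v=0).
\]
Over $\{a=0\}$ it is the zero section of $\SL_2\times\mathrm M_2$. Over $B'$ its composite with $y$ is $\phi$. By localization, $s$ and $s/T$ are stable equivalences over $B_0$. Thus $U_+$ and $Z_+$ are dualizable over $B_0$ and over $B_\infty$, and hence over $B$.

This also identifies the fiber $\cL$ of $U_+\to\one_B$. It is the invertible object obtained by gluing two copies of the sphere $(\SL_2,1)$ along $\phi$, and $\chi(U)=1+\chi(\cL)$.

\smallskip
\emph{Step 3. The Euler characteristic.} Betti realization over $B$ is symmetric monoidal and commutes with restriction to open subsets \cite{Ay}. It carries $\cL$ to the stable spherical fibration on $B(\CC)\simeq S^2\times S^1$ with fiber $\mathrm{SU}(2)=S^3$ and clutching function
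\[
\phi:\{|a|=|b|=1\}\to\Omega^3S^3.
\]
For $|u|=1$, the map $c_u$ rotates one plane of $\mathbb R^4\supset\mathrm{SU}(2)$ by the angle $\arg u$. Its stable class is therefore $1+\eta_u$, where $\eta_u$ is the pull-back along $u$ of the Hopf class in the reduced stable cohomotopy of $S^1$. Pointwise multiplication in $\Omega^3\mathrm{SU}(2)$ is homotopic to loop addition, and $c_{ab}=c_a\circ c_b$. So the stable class of $\phi$ is
\[
1-(1+\eta_a)+(1+\eta_a)(1+\eta_b)-(1+\eta_b)+1=1+\eta_a\eta_b.
\]
Let $SG$ be the space of stable self-maps of the sphere of degree one. It follows that the realization of $\cL$ is the pull-back of $\Sigma^3\xi$ along the collapse map $S^2\times S^1\to S^3$, where $\xi$ is classified by $\eta^2\in\pi_2(SG)=\pi_3(BSG)$.

We claim that $\chi(\xi)=1+\eta^3$; this computation goes back to B\"okstedt and Waldhausen \cite{BW}. In the Picard spectrum of a symmetric monoidal $\infty$-category, multiplication by $\eta$ sends the class of an object in $\pi_0$ to its symmetry in $\pi_1$, that is, to its Euler characteristic. Applied to spherical fibrations on $S^3$, this says that $\chi(\xi):S^3\to SG$ is the composite of the Hopf map $S^3\to S^2$ with $\eta^2:S^2\to SG$. Subtracting $1$ identifies the space $SG$ with the zero component of $QS^0$, and the claim follows.

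Thus $\chi(U)$ realizes to $1-(1+\eta^3)=\eta^3$ on the top cell of $S^2\times S^1$. That cell splits off stably, and $\eta^3=12\nu\ne0$ in $\pi_3^s$. Hence $\chi(U)\ne0$.
\end{proof}

\begin{remark}
The Euler characteristic of $U$ over $Z$ is $1-\eps(N_{Z/X})=0$. So the example also shows that the motivic transfer of $U\to B$ is not the composite of the transfers of $Z\to B$ and $U\to Z$. Failures of composition for topological fibrations were found recently, by other constructions, in \cite{LMN} and \cite{NS}.
\end{remark}

\section{\bf Applications: fixed point and double coset formulae}

In this section $k$ is an arbitrary field, $B$ is a smooth $k$-scheme, and no prime is inverted. The first result should be compared with \cite[Proposition 7.5]{JP}.

\begin{theorem}[Fixed points]\label{fixed}
Let $G$ be a linear algebraic group, $V$ a representation of $G\times\Gm$, and $X\subset\PP(V)$ a smooth closed $G\times\Gm$-stable subscheme. Let $i:X^{\Gm}\to X$ be the inclusion, and let $N^-$ be the part of $i^*T_X$ of negative weight. Then for every $G$-torsor $E\to B$,
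\[
\tr_X=i\circ\eps(N^-)\circ\tr_{X^{\Gm}}\qquad\text{in }\SH(B).
\]
\end{theorem}

\begin{proof}
Let $V=\bigoplus V_d$ be the weight decomposition. Then $X^{\Gm}$ is the disjoint union of the smooth projective $G$-schemes $X_d=X\cap\PP(V_d)$. The closed subschemes $X\cap\PP(V_{\ge d})$ form a $G$-stable filtration of $X$, whose strata $S_d$ are the attracting schemes of the $X_d$. By the theorem of Bia\l ynicki-Birula \cite{BB,He}, the limit map $S_d\to X_d$ is smooth, and the normal bundle $N_d$ of $S_d$ restricts to $N^-$ on $X_d$.

The action of $\Gm$ extends to a $G$-map $\A^1\times S_d\to S_d$ over $X_d$, which contracts $S_d$ onto the section $s_d:X_d\to S_d$. By Proposition~\ref{criteria}(ii) the Borel constructions of the pairs $(S_d,N_d)$ are admissible, so Theorem~\ref{main}(i) applies. Finally $s_d$ is an $\A^1$-equivalence, whence
\[
\eps(N_d)\circ\tr_{S_d}=\eps(N_d)\circ s_d\circ\tr_{X_d}=s_d\circ\eps(N^-)\circ\tr_{X_d}.\qedhere
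\]
\end{proof}

\begin{corollary}[Double coset formula]
Let $G$ be a connected split reductive group, with split maximal torus $T$ and Weyl group $W$. Let $P\supset T$ be a parabolic subgroup, and let $H$ be the centralizer of a cocharacter $\mu$ of $T$. For $w\in W$ put $H_w=H\cap wPw^{-1}$, and let $i_w:H/H_w\to G/P$ be the inclusion of the orbit of $wP$. Let $N_w$ be the homogeneous bundle on $H/H_w$ whose fiber is the part of $\mathrm{Lie}(G)/\mathrm{Lie}(wPw^{-1})$ of negative $\mu$-weight. Then for every $H$-torsor $E\to B$,
\[
\tr_{G/P}=\sum_{w\in W_H\backslash W/W_P}i_w\circ\eps(N_w)\circ\tr_{H/H_w}\qquad\text{in }\SH(B).
\]
\end{corollary}

\begin{proof}
The fixed scheme of $\mu$ on $G/P$ is the disjoint union of the orbits $H/H_w$, indexed by the double cosets. Apply Theorem~\ref{fixed} to the commuting actions of $H$ and $\mu$.
\end{proof}

For $H=T$ the formula reads $\tr_{G/P}=\sum_{w\in W/W_P}i_w\circ\prod_\alpha\eps(L_\alpha)$. The product runs over the roots $\alpha$ of negative $\mu$-weight which are not roots of $wPw^{-1}$, and $L_\alpha$ is the associated line bundle on $B$. In an oriented theory the signs disappear, and one obtains the sum over $W/W_P$ of \cite[Corollary 7.8]{JP} over every field and with integral coefficients.

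\end{document}
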